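\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{I\!\!I}
\newcommand{\QD}{\mathcal{QD}}
\newcommand{\Teich}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title[The infimum of the dual volume by rescaling]{The infimum of the dual volume\\ by rescaling the boundary metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mazzoli: on the deformation space of a convex co-compact hyperbolic $3$-manifold with incompressible boundary, the volume and the dual volume of the convex core have the same infimum. The Weil--Petersson gradient flow of the original proof is replaced by the deformation that multiplies the boundary metric by a constant. The only pointwise estimate needed is the inequality between the arithmetic and geometric means of the principal curvatures.
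\end{abstract}

\maketitle

\section*{Introduction}

The boundary of the convex core $CM$ of a convex co-compact hyperbolic $3$-manifold $M$ carries a hyperbolic metric $m$ and a bending measured lamination $\mu$. Write $V_C(M)$ for the volume of $CM$ and $\ell_m(\mu)$ for the length of $\mu$. The \emph{dual volume} of the convex core is
\[
V_C^*(M) := V_C(M) - \tfrac12\, \ell_m(\mu).
\]
We regard both volumes as functions on the space $\QD(M)$ of quasi-isometric deformations of $M$. Our purpose is to give a simpler proof of the following result.

\begin{theoremx}[{Mazzoli \cite{Maz23}}] \label{thm:main}
Let $M$ be a convex co-compact hyperbolic $3$-manifold whose boundary is incompressible. Then
\[
\inf_{\QD(M)} V_C^* = \inf_{\QD(M)} V_C .
\]
Furthermore, the two functions agree at $M' \in \QD(M)$ exactly when $\partial CM'$ is totally geodesic.
\end{theoremx}

For quasi-Fuchsian manifolds the right-hand side is zero, and the theorem gives $V_C \geq \frac12 \ell_m(\mu)$. In general, Storm \cite{Sto07} identified the right-hand side with half the simplicial volume of the double. The renormalized volume satisfies $V_C^* \leq V_R \leq V_C$ by \cite{Sch13, BBB19}, so Theorem \ref{thm:main} strengthens the equality $\inf V_R = \inf V_C$ of Bridgeman, Brock, and Bromberg \cite{BBB19}.

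The only earlier proof of Theorem \ref{thm:main} that we know of is Mazzoli's, which adapts the strategy of \cite{BBB19}. He approximates the convex core by domains bounded by surfaces of constant Gaussian curvature, uses the metrics of these surfaces as coordinates on $\QD(M)$, and follows the Weil--Petersson gradient flow of the dual volume. The gradient is described by solving an auxiliary elliptic equation, and is bounded from below through Bochner's formula. To show that the flow is complete, he bounds the gradient in the Teichm\"uller norm. This takes uniform elliptic estimates and a universal $C^2$ bound on the mean curvature, obtained by a compactness argument from \cite{BDMS21}.

We keep Mazzoli's approximating domains and his coordinates, but we hold the point of Teichm\"uller space fixed and vary the curvature instead. When the boundary metric of a convex domain is multiplied by $e^{2t}$, the Schl\"afli formula reads
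\[
\frac{d}{dt} V^* = V^* - V .
\]
Since $V \geq \inf V_C$, a positive deficit $\inf V_C - V^*$ grows at least by the factor $e^t$. If we start next to a convex core, the new boundary has curvature close to $-e^{-2t}$. Shrinking the new domain back to its own convex core then reduces the deficit by only $O(t^{3/2})$, uniformly over $\QD(M)$. For small $t$ the gain exceeds the loss, so the supremum of the deficit cannot be both positive and finite. It is finite by Bridgeman's bound on the bending length.

The background results that we quote are the foliation by constant curvature surfaces, the Labourie--Schlenker parametrization, the Schl\"afli formula, the continuity of the dual volume, and Bridgeman's bound. All five are also inputs to \cite{Maz23}, and we use none of the results proved in that paper. In particular, no metric on Teichm\"uller space and no uniform bound on the mean curvature are needed.

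Our deformation has two relatives in the literature. Storm \cite{Sto07} decreases the volume of the convex core by rescaling its bending lamination, and rescaling the induced metric can be seen as the dual operation. In \cite{Maz24}, Mazzoli shows that the constant curvature foliation is a Hamiltonian flow, generated by a multiple of the total mean curvature $2(V - V^*)$. We also mention that Dular and Schlenker \cite{DS26} recently used the dual volumes of the same domains to prove that the metric on $\partial CM$ determines $M$. We do not rely on their theorem.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the background results. Sections \ref{sec:foliation} and \ref{sec:rescaling} each apply the Schl\"afli formula once: first to a family of domains in a fixed manifold, then to a family with homothetic boundary metrics. Section \ref{sec:proof} combines the two resulting inequalities.

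\section{Preliminaries} \label{sec:prelim}

\subsection{The convex core}

Throughout, $M$ is an orientable, complete, non-compact hyperbolic $3$-manifold whose convex core $CM$, the smallest non-empty closed convex subset, is compact. It is the interior of a compact manifold, whose boundary we call $\Sigma$. We assume that $\Sigma$ is incompressible, that is, each of its components is $\pi_1$-injective. These components have genus at least $2$. We refer to \cite{EM87} for the metric $m$ and the bending lamination $\mu$ of $\partial CM$. As usual, when $CM$ is a surface, both of its sides are counted in $\partial CM$.

\begin{theorem}[{Bridgeman \cite{Bri98}}] \label{thm:bending}
There is a universal constant $c$ such that $\ell_m(\mu) \leq c\, |\chi(\Sigma)|$ for every convex co-compact hyperbolic $3$-manifold with incompressible boundary $\Sigma$.
\end{theorem}

One can take $c = 6\pi$ by \cite{BBB19}, but the value will not matter.

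\subsection{Constant Gaussian curvature surfaces}

Let $D \subset M$ be a compact convex domain with smooth boundary and outward unit normal $\nu$. We denote by $I$ the induced metric of $\partial D$, by $B = \nabla \nu \geq 0$ its shape operator, and we set
\[
\II = I(B\,\cdot,\cdot), \qquad H = \tr B, \qquad K_e = \det B .
\]
By the Gauss equation, $I$ has curvature $K_e - 1$. It will be convenient to write a curvature in $(-1,0)$ as $-e^{-2t}$ with $t > 0$.

\begin{theorem}[{Labourie \cite{Lab91}}] \label{thm:foliation}
For each $t > 0$ there is a unique compact convex domain $D_t(M) \subset M$ with smooth boundary of constant Gaussian curvature $-e^{-2t}$. These domains increase with $t$, their boundaries foliate $M \setminus CM$, and they converge to $CM$ as $t \to 0$.
\end{theorem}

By the Gauss equation and the Gauss--Bonnet formula, the extrinsic curvature and the area of $\partial D_t(M)$ are
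\begin{equation} \label{eq:gauss}
K_e = 1 - e^{-2t}, \qquad A(t) = 2\pi |\chi(\Sigma)|\, e^{2t} .
\end{equation}

\subsection{Deformation spaces}

The space $\QD(M)$ consists of the complete hyperbolic metrics on $M$ that are bi-Lipschitz to the given one, up to isotopy. They are all convex co-compact with incompressible boundary $\Sigma$. Let $\Teich(\Sigma)$ be the product of the Teichm\"uller spaces of the components of $\Sigma$. For $t > 0$, define
\[
T_t \colon \QD(M) \longrightarrow \Teich(\Sigma)
\]
by sending $M'$ to the class of the hyperbolic metric $e^{-2t} I$ on $\partial D_t(M')$.

\begin{theorem}[{Labourie \cite{Lab92}, Schlenker \cite{Sch06}}] \label{thm:param}
For each $t > 0$, the map $T_t$ is a diffeomorphism.
\end{theorem}

This is the constant curvature case of \cite[Theorem 0.1]{Sch06}, together with the infinitesimal rigidity proved in the same paper. See also \cite[Section 1.3.3]{DS26} for this formulation.

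\begin{remark} \label{rmk:smooth}
The surface $\partial D_t(M')$ depends smoothly on the pair $(t, M')$. We recall the standard reason. Under a normal displacement $f \nu$ one has $\dot B = -\Hess f + f\,(\mathrm{id} - B^2)$, so the Gaussian curvature varies by
\[
- K_e \tr (B^{-1} \Hess f) + (1 - K_e) H f .
\]
This operator is elliptic and its zeroth order coefficient is positive, so it is invertible by the maximum principle and the Fredholm alternative. The implicit function theorem and the uniqueness in Theorem \ref{thm:foliation} give the claim. Thus $T_t(M')$ is smooth in $(t,M')$, and by Theorem \ref{thm:param} the path $t \mapsto T_t^{-1}(X)$ is smooth for every $X \in \Teich(\Sigma)$.
\end{remark}

\subsection{Dual volume}

For a compact convex domain $D$ with smooth boundary and volume $V(D)$, set
\[
V^*(D) := V(D) - \frac12 \int_{\partial D} H \, da .
\]
This function extends continuously to all compact convex subsets of $M$, with the Hausdorff topology, and its value on $CM$ is $V_C^*(M)$; see \cite[Propositions 2.3 and 2.4]{Maz21}. In particular,
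\begin{equation} \label{eq:limit}
\lim_{t \to 0} V^*(D_t(M)) = V_C^*(M) .
\end{equation}

The Schl\"afli formula of Rivin and Schlenker (\cite{RS99}, \cite[Theorem 8]{RS00}) applies to any smooth family of hyperbolic metrics on a compact $3$-manifold $D$ with boundary. With our sign convention for $B$, it states that
\[
2 \dot V = \int_{\partial D} \Big( \dot H + \frac12 \langle \dot I, \II \rangle \Big) \, da ,
\]
where $\langle \cdot, \cdot \rangle$ is the scalar product induced by $I$ on symmetric $2$-tensors. The area form varies by $\frac12 \langle \dot I, I \rangle \, da$, so the formula is equivalent to
\begin{equation} \label{eq:schlafli}
\dot V^* = \frac14 \int_{\partial D} \langle \dot I, \II - H I \rangle \, da
\end{equation}
(compare \cite[Proposition 2.5]{Maz21}). We apply it to smooth families of domains by pulling their metrics back to a fixed manifold.

\section{An estimate along the foliation} \label{sec:foliation}

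The dual volume is known to decrease when a convex domain grows \cite[Proposition 2.6]{Maz21}. We need to know that, along Labourie's foliation, it starts decreasing slowly. Define
\[
\varepsilon(t) := 2\pi |\chi(\Sigma)| \int_0^t e^{2s} \sqrt{1 - e^{-2s}} \, ds .
\]
This function depends only on the topology of $M$, and $\varepsilon(t) = O(t^{3/2})$ as $t \to 0$.

\begin{lemma} \label{lem:foliation}
For all $M' \in \QD(M)$ and $t > 0$,
\[
V^*(D_t(M')) \geq V_C^*(M') - \varepsilon(t) .
\]
\end{lemma}

\begin{proof}
Write $D_t = D_t(M')$, and parametrize the surfaces $\partial D_t$ so that they move with normal velocity $f \nu$. Then $f \geq 0$, because the domains increase, and $\dot I = 2 f \II$. Since $\langle \II, \II - H I \rangle = \tr (B^2) - (\tr B)^2 = -2K_e$, formula \eqref{eq:schlafli} gives
\[
\frac{d}{dt} V^*(D_t) = - K_e \int_{\partial D_t} f \, da .
\]
By the first variation of area and \eqref{eq:gauss}, we have $\int_{\partial D_t} f H \, da = A'(t) = 2A(t)$. The principal curvatures are positive, so $H \geq 2 \sqrt{K_e}$, and therefore
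\[
K_e \int_{\partial D_t} f \, da \leq \frac{\sqrt{K_e}}{2} \int_{\partial D_t} f H \, da = \sqrt{K_e} \, A(t) = \varepsilon'(t) .
\]
Hence $V^*(D_t) + \varepsilon(t)$ is non-decreasing in $t$. By \eqref{eq:limit}, it tends to $V_C^*(M')$ as $t \to 0$.
\end{proof}

\section{The dual volume under rescaling} \label{sec:rescaling}

We now let the hyperbolic structure vary. Set
\[
v := \inf_{\QD(M)} V_C \in [0, \infty) .
\]

\begin{lemma} \label{lem:rescaling}
For all $M' \in \QD(M)$ and $0 < s < t$, there exists $M'' \in \QD(M)$ such that
\[
v - V^*(D_t(M'')) \geq e^{t-s} \big( v - V^*(D_s(M')) \big) .
\]
\end{lemma}

\begin{proof}
Let $X = T_s(M')$. For $r \in [s,t]$, put $M_r := T_r^{-1}(X)$ and $N_r := D_r(M_r)$. By Theorem \ref{thm:param} and Remark \ref{rmk:smooth}, this is a smooth family of domains with $N_s = D_s(M')$. The hyperbolic metrics $e^{-2r} I$ on their boundaries all represent $X$. We can therefore parametrize the family so that $e^{-2r} I$ is independent of $r$, which means that $\dot I = 2I$. Since $\langle I, \II - H I \rangle = H - 2H = -H$, formula \eqref{eq:schlafli} gives
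\[
\frac{d}{dr} V^*(N_r) = - \frac12 \int_{\partial N_r} H \, da = V^*(N_r) - V(N_r) .
\]
The domain $N_r$ contains the convex core of $M_r$, so $V(N_r) \geq v$. It follows that
\[
\frac{d}{dr} \Big( e^{-r} \big( v - V^*(N_r) \big) \Big) = e^{-r} \big( V(N_r) - v \big) \geq 0 .
\]
Comparing $r = s$ with $r = t$ proves the statement for $M'' = M_t$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the difference between the two infima,
\[
\delta := v - \inf_{\QD(M)} V_C^* = \sup_{M' \in \QD(M)} \big( v - V_C^*(M') \big) .
\]
We have $\delta \geq 0$ because $V_C^* \leq V_C$, and $\delta \leq \frac{c}{2} |\chi(\Sigma)| < \infty$ by Theorem \ref{thm:bending}.

Fix $t > 0$. Given $M' \in \QD(M)$ and $s \in (0,t)$, let $M''$ be as in Lemma \ref{lem:rescaling}. Applying Lemma \ref{lem:foliation} to $M''$, we obtain
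\begin{align*}
e^{t-s} \big( v - V^*(D_s(M')) \big) & \leq v - V^*(D_t(M'')) \\
& \leq v - V_C^*(M'') + \varepsilon(t) \leq \delta + \varepsilon(t) .
\end{align*}
The two ends of this chain do not involve $M''$. Let $s \to 0$, using \eqref{eq:limit}, and then take the supremum over $M'$. The result is $e^t \delta \leq \delta + \varepsilon(t)$. As $\delta$ is finite, we deduce that
\[
\delta \leq \frac{\varepsilon(t)}{e^t - 1} \qquad \text{for every } t > 0 .
\]
The right-hand side is $O(\sqrt{t})$ as $t \to 0$. Hence $\delta = 0$, and the two infima are equal.

Finally, $V_C(M') - V_C^*(M')$ is half the length of the bending lamination of $M'$. A measured lamination has length zero only if it is zero, so this difference vanishes exactly when $\partial CM'$ is totally geodesic.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{BDMS21}

\bibitem[BBB19]{BBB19}
M. Bridgeman, J. Brock, and K. Bromberg, \emph{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. \textbf{168} (2019), 867--896.

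\bibitem[BDMS21]{BDMS21}
F. Bonsante, J. Danciger, S. Maloni, and J.-M. Schlenker, \emph{The induced metric on the boundary of the convex hull of a quasicircle in hyperbolic and anti-de Sitter geometry}, Geom. Topol. \textbf{25} (2021), 2827--2911.

\bibitem[Bri98]{Bri98}
M. Bridgeman, \emph{Average bending of convex pleated planes in hyperbolic three-space}, Invent. Math. \textbf{132} (1998), 381--391.

\bibitem[DS26]{DS26}
B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core}, preprint (2026), arXiv:2612.00396.

\bibitem[EM87]{EM87}
D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, in Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. \textbf{111}, Cambridge Univ. Press, 1987, 113--253.

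\bibitem[Lab91]{Lab91}
F. Labourie, \emph{Probl\`eme de Minkowski et surfaces \`a courbure constante dans les vari\'et\'es hyperboliques}, Bull. Soc. Math. France \textbf{119} (1991), 307--325.

\bibitem[Lab92]{Lab92}
F. Labourie, \emph{M\'etriques prescrites sur le bord des vari\'et\'es hyperboliques de dimension $3$}, J. Differential Geom. \textbf{35} (1992), 609--626.

\bibitem[Maz21]{Maz21}
F. Mazzoli, \emph{The dual Bonahon--Schl\"afli formula}, Algebr. Geom. Topol. \textbf{21} (2021), 279--315. Numbering as in arXiv:1808.08936.

\bibitem[Maz23]{Maz23}
F. Mazzoli, \emph{The infimum of the dual volume of convex co-compact hyperbolic $3$-manifolds}, Geom. Topol. \textbf{27} (2023); arXiv:2101.09380.

\bibitem[Maz24]{Maz24}
F. Mazzoli, \emph{Constant Gaussian curvature foliations and Schl\"afli formulae of hyperbolic $3$-manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{25} (2024), 1225--1266.

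\bibitem[RS99]{RS99}
I. Rivin and J.-M. Schlenker, \emph{The Schl\"afli formula in Einstein manifolds with boundary}, Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 18--23.

\bibitem[RS00]{RS00}
I. Rivin and J.-M. Schlenker, \emph{On the Schl\"afli differential formula}, preprint (2000), arXiv:math/0001176.

\bibitem[Sch06]{Sch06}
J.-M. Schlenker, \emph{Hyperbolic manifolds with convex boundary}, Invent. Math. \textbf{163} (2006), 109--169.

\bibitem[Sch13]{Sch13}
J.-M. Schlenker, \emph{The renormalized volume and the volume of the convex core of quasifuchsian manifolds}, Math. Res. Lett. \textbf{20} (2013), 773--786.

\bibitem[Sto07]{Sto07}
P. A. Storm, \emph{Hyperbolic convex cores and simplicial volume}, Duke Math. J. \textbf{140} (2007), 281--319.

\end{thebibliography}

\end{document}
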